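\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mj}{\operatorname{mld}_{\mathrm{MJ}}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\it Proof:} }

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
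\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{conj}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{exmp}[Theorem]{Example}
\newtheorem{say}[Theorem]{}

\begin{document}

\title[]{Mather--Jacobian minimal log discrepancies below the highest interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishii and Reguera determined the $d$-dimensional pairs whose Mather--Jacobian minimal log discrepancy is at least $d-1$. This paper extends their characterization to all values greater than $d-2$, and to the value $d-2$ when the boundary passes through the point. In this range the invariant is read off from a general section of dimension three, except at $cE_7$ and $cE_8$ points, where dimension four is necessary and sufficient. For an arbitrary value $d-c$, general sections of dimension $n$ are shown to be log canonical up to an error exponentially small in $n/c$. For Newton non-degenerate pairs there is no error once $n\geq 2c$, and sections of dimension $n\geq 3c$ recover the invariant. The constants $2$ and $3$ are optimal.
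\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $X$ be a reduced equidimensional scheme of dimension $d$, of finite type over an algebraically closed field of characteristic zero. Let $x\in X$ be a closed point and $B$ an effective $\RR$-Cartier divisor on $X$. The Mather--Jacobian minimal log discrepancy $\mj(x;X,B)$ was introduced in [Is1] and [DD], and is written $\widehat{\mld}(x;X,\mathcal J_XB)$ in [IR1]. It is at most $d$, and it equals the usual minimal log discrepancy when $X$ is a normal local complete intersection. We call
$$c=d-\mj(x;X,B)$$
the {\it defect} of the pair at $x$. The pairs of smallest defect are known.

\begin{Theorem}[{[IR1]}]\label{IR}
The defect is at most $1$ exactly in two cases: $(X,x)$ is non-singular and $\mult_xB\leq 1$; or $B=0$ near $x$ and $(X,x)$ is a top singularity, that is, a normal crossing double point, a pinch point or a compound Du Val (cDV) point. The defect is $\mult_xB$ in the first case and $1$ in the second.
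\end{Theorem}

Let $X^{(n)}$, for $1\leq n\leq d$, be the section of $X$ by $d-n$ general hyperplanes through $x$, and let $B^{(n)}$ be the restriction of $B$. Cutting cannot lower the defect. By Theorem \ref{IR}, a defect at most $1$ is unchanged when we cut down to a surface, however large $d$ is. We propose the following statement for the whole range of values.

\begin{conj}\label{conj}
Suppose that $(X,B)$ has finite defect $c$ at $x$. Then $(X^{(n)},B^{(n)})$ is MJ-log canonical at $x$ for $n\geq 2c$, and it has defect $c$ for $n\geq 3c$.
\end{conj}

Theorem \ref{IR} was carried over to arbitrary characteristic in [IR2]. Beyond defect $1$, Ein and Ishii [EI] classified the surfaces of defect $2$, and de Fernex and Wang [DW] studied the complete intersections whose defect equals their embedding codimension. Ishii [Is2] considered the determination of the defect by jets of bounded order. For the usual minimal log discrepancy, the bound by the dimension is the subject of the recent preprint [La]. We know of no earlier description of the pairs of defect between $1$ and $2$ in arbitrary dimension. The following theorem gives one.

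\begin{Theorem}\label{main}
Let $d\geq 4$, and leave aside the case where $B=0$ near $x$ and the defect is exactly $2$. Then
$$d-2\leq \mj(x;X,B)$$
holds if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $(X,x)$ is non-singular, and $\ord_EB^{(3)}\leq p+q$ whenever $E$ is the exceptional divisor of a weighted blow-up of $X^{(3)}$ at $x$ with weights $(1,p,q)$;
\item[(ii)] $(X,x)$ is a top singularity, not of type $cE_7$ or $cE_8$, and $\mj(x;X^{(3)},B^{(3)})\geq 1$;
\item[(iii)] $(X,x)$ is of type $cE_7$ or $cE_8$, and $\mj(x;X^{(4)},B^{(4)})\geq 2$.
\end{enumerate}
In case {\rm (i)} we have
$$\mj(x;X,B)=d-2+\min_E\,(p+q-\ord_EB^{(3)}).$$
In cases {\rm (i)} and {\rm (ii)}, $(X^{(3)},B^{(3)})$ has the same defect as $(X,B)$. In case {\rm (iii)}, $(X^{(4)},B^{(4)})$ has the same defect as $(X,B)$ and $(X^{(3)},B^{(3)})$ is log canonical. For both $cE_7$ and $cE_8$, and for every $d\geq 4$, the four-dimensional section in {\rm (iii)} cannot be replaced by the three-dimensional one.
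\end{Theorem}

\begin{Corollary}
If $X$ is a normal local complete intersection, then Theorem \ref{main} holds for the usual minimal log discrepancy.
\end{Corollary}

Theorems \ref{IR} and \ref{main} give Conjecture \ref{conj} for $c<2$, and for $c=2$ when $B$ passes through $x$. For larger defects we have two results. The first has no hypothesis on the pair. Embed $(X,x)$ in a non-singular $A$ with the least possible codimension $e$. Then $e\leq c$, and $X^{(n)}$ lies in a section $A^{(n)}$ of dimension $n+e$. The pair $(X^{(n)},B^{(n)})$ is MJ-log canonical exactly when the threshold below is at least $1$.

\begin{Theorem}\label{approx}
Let $(X,B)$ be any pair of finite defect $c>0$ at $x$.
\begin{enumerate}
\item[(i)] For every $n$,
$$\lct_x\bigl(A^{(n)},I_X^e\,\cO(-B)\bigr)\geq 1-\exp\Bigl(-\frac{n+e}{c+e}\Bigr)\geq 1-\exp\Bigl(-\frac{n}{2c}\Bigr).$$
\item[(ii)] If $B=0$ and $n\geq 4c\log(m+1)$, then for every $j\leq m$ the $j$-jets of $X^{(n)}$ centered at $x$ form a scheme of dimension at most $jn+c$.
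\end{enumerate}
\end{Theorem}

The second result is exact, and concerns pairs that are non-degenerate for their Newton polyhedra (Definition \ref{nd}).

\begin{Theorem}\label{newton}
Conjecture \ref{conj} holds for non-degenerate pairs. Neither constant can be lowered: for every $\varepsilon>0$ there are non-degenerate pairs of arbitrarily large defect $c$ whose $n$-dimensional sections are not log canonical for $n<(2-\varepsilon)c$, and have defect greater than $c$ for $n<(3-\varepsilon)c$.
\end{Theorem}

We do not prove Conjecture \ref{conj} in general. The first case left open is that of a degenerate singularity of defect $2$ with $B=0$.

The proof of Theorem \ref{main} relies on the classification of threefold divisorial contractions by Kawakita and Yamamoto, and on an argument of Kawamata [Km2] at quotient points. The three-dimensional criterion in (i) is a standard consequence of [Ka1]. Theorem \ref{approx} comes from a dimension count in the smoothing of a node, a local relative of Mori's bend-and-break. Theorem \ref{newton} is proved by averaging rounded weights against a function in the spirit of the Beurling--Selberg majorants [Va]. Sums of fractional parts are also used in [HNP] and [Ca] for the Cayley conjecture on lattice polytopes, a statement of similar flavor.

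\section{Preliminaries on arcs and general sections}

\begin{say}
Our statements are unaffected by extensions of the algebraically closed base field, so we work over $\CC$. We allow the boundary to be an $\RR$-ideal $\fb=\prod\fb_j^{r_j}$ with $r_j\geq 0$. This includes $\cO(-B)$. Conversely, replacing each $\fb_j$ by many general members with small coefficients gives a divisor with the same minimal log discrepancies, also on general sections.

Let $(V,x)$ be a normal Gorenstein germ with maximal ideal $\fm$. By a {\it valuation} we mean $w=l\cdot\ord_E$, where $l$ is a positive integer and $E$ is a prime divisor over $V$ with center $x$. For an $\RR$-ideal $\fa$ put
$$\kappa(w)=l(k_E+1),\qquad a(w;\fa)=\kappa(w)-w(\fa),$$
where $k_E$ is the discrepancy of $E$. Then $\mld(x;V,\fa)=\inf_w a(w;\fa)$. This is non-negative exactly when the pair is log canonical at $x$, and it is $-\infty$ otherwise. We also need
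$$\mu(V,\fa)=\inf\{a(w;\fa)\mid w(\fm)=1\}\geq \mld(x;V,\fa).$$
\end{say}

\begin{say}\label{contact}
Let $A$ be non-singular. Let $\fa_0=\fm,\fa_1,\dots,\fa_k$ be ideals, and let $m_0>0$ and $m_1,\dots,m_k\geq0$ be real numbers. By [ELM], the codimension of $\bigcap_j\Cont^{\geq m_j}(\fa_j)$ in the arc space of $A$ is the minimum of $\kappa(w)$ over the valuations with $w(\fa_j)\geq m_j$ for all $j$. This locus is defined at a finite jet level. Each of its components is stable under rescaling the parameter, and so contains the constant jet.
\end{say}

\begin{say}\label{ambient}
Embed $(X,x)$ in a non-singular $A$ of least dimension $N=d+e$, lift $\fb$ to $A$, and put $\fa=I_X^e\fb$. Inversion of adjunction ([Is1], [DD]) states that
$$\mj(x;X,\fb)=\mld(x;A,\fa).$$
For a section $X^{(n)}\subset A^{(n)}$ that is not reduced, we take $\mld(x;A^{(n)},\fa)$ as the definition of $\mj$. Since $I_X\subset\fm^2$, the blow-up of $x$ shows that $e\leq c$.

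If $I_X=(f_1,\dots,f_e)$, we may use $\fa=f_1\cdots f_e\,\fb$ instead. Indeed, raising the required order of one $f_j$ by one imposes a single equation on a contact locus, and the constant jet satisfies it. So in computing the infimum we may require the same order of all the $f_j$.
\end{say}

\begin{Lemma}\label{bertini}
Let $\fn$ be an $\fm$-primary ideal on $A$, and let $H$ be defined by a general linear combination of generators of $\fn$. Suppose that $H$ is normal. Then for every $\RR$-ideal $\fa$,
$$\mld(x;H,\fa)=\mld(x;A,\fn\fa),\qquad \mu(H,\fa)\geq\mu(A,\fn\fa).$$
\end{Lemma}

\pf Take a log resolution $W\to A$ of $\fn\fa\fm$, with divisors $F_i$, and put $a_i=a(\ord_{F_i};\fn\fa)$. The strict transform $\widetilde H$ is a general member of a free linear system, so it is smooth and transversal to $\sum F_i$. Hence $(A,\cO(-H)\fa)$ and $(A,\fn\fa)$ have the same minimal log discrepancy at $x$. The equality now follows from inversion of adjunction [EMY].

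Let $w$ be a valuation on $H$ with $w(\fm)=1$, and put $\nu_i=w(F_i|_{\widetilde H})$. By adjunction, $a(w;\fa)\geq\sum\nu_ia_i$. The monomial valuation on $W$ with weights $\nu_i$ takes the value $1$ on $\fm$, and its log discrepancy for $(A,\fn\fa)$ is $\sum\nu_ia_i$. $\Box$

\medskip
Applying the lemma repeatedly with $\fn=\fm$, we obtain
\begin{gather}
\mld(x;A^{(n)},\fa)=\mld(x;A,\fa\fm^{d-n})\leq \mld(x;A,\fa)-(d-n),\label{sec}\\
\mu(A^{(n)},\fa)\geq\mu(A,\fa)-(d-n).\label{secmu}
\end{gather}

\begin{defn}\label{nd}
A pair $(X,\fb)$ is {\it non-degenerate} at $x$ if it has the following form in suitable coordinates $x_1,\dots,x_N$. The scheme $X$ is a complete intersection $f_1=\dots=f_e=0$ with $f_j\in\fm^2$, where $e=0$ is allowed. The $\RR$-ideal $\fb$ is a product of monomial ideals with arbitrary exponents and principal ideals $(g_l)$ with exponents at most $1$. Finally, for every positive weight vector, the initial forms of any subset of the $f_j$ and $g_l$ have independent differentials at their common zeros in the torus.
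\end{defn}

Put $\fa=f_1\cdots f_e\,\fb$. For $u\in\RR_{>0}^N$ write $a(u)=\sum u_i-u(\fa)$, where $u(\fa)$ is the weighted order. For a non-degenerate pair, every valuation $w$ on $A$ satisfies
\begin{equation}\label{toric}
a(w;\fa)\geq a(u),\qquad u=(w(x_1),\dots,w(x_N)).
\end{equation}
Indeed, take a smooth toric modification on whose cones $u(\fa)$ is linear. Over $x$, the toric boundary and the strict transforms of the $f_j$ and $g_l$ have normal crossings [Kh]. The difference of the two sides of (\ref{toric}) is the log discrepancy of $w$ for this log canonical pair.

\section{Characterization of pairs in the second interval}

\begin{say}\label{facts}
We use the following results on threefolds. Here $\varphi:Y\to X$ is a divisorial contraction between terminal threefolds, whose exceptional divisor $E$ is contracted to $x$.
\begin{enumerate}
\item[(a)] Let $X$ be $\QQ$-factorial and terminal. Let $\fb=\fc^r$, with $\fc$ an $\fm$-primary ideal and $r$ rational. If $\mld(x;X,\fb)<1$, then there is such a $\varphi$ with $a(\ord_E;\fb)<1$. It is obtained by applying [Co], Proposition 2.10, at the canonical threshold.
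\item[(b)] If $(X,x)$ is non-singular, then $\varphi$ is a weighted blow-up with weights $(1,p,q)$ ([Ka1]).
\item[(c)] Let $(X,x)$ be cDV and $\ord_E\fm\geq2$. Then $\varphi$ is of type I in [Ka2]. This means that $K_Y=\varphi^*K_X+2E$, and that the non-Gorenstein points of $Y$ are quotient points $\frac1r(1,1,r-1)$: either one point with $r=7$, or two points with $r=3$ and $r=5$. Moreover, $(X,x)$ is $cE_7$ or $cE_8$ ([Ka2]).
\item[(d)] In the case of two points in (c), there is an analytic embedding of $(X,x)$ in $\CC^4$ such that $\varphi$ is the weighted blow-up with weights $(7,5,3,2)$, and the equation has weighted order $14$ ([Ya], type e9).
\item[(e)] Over an isolated cDV point there is a divisor of discrepancy $1$ ([Ma]).
\end{enumerate}
At a cDV point we have $\mld(x;X,\fm)=1$, because a general hyperplane section is Du Val. So every divisor $F$ over $x$ of discrepancy $1$ has $\ord_F\fm=1$.
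\end{say}

\begin{Lemma}\label{terminal}
Let $X$ be a factorial threefold with an isolated cDV point $x$. Let $\fb=\fc^r$, with $\fc$ an $\fm$-primary ideal and $r>0$ rational. Suppose that $\mu(X,\fb)\geq1$. Then $(X,\fb)$ is log canonical at $x$. Moreover, $\mld(x;X,\fb)\geq1$ unless $x$ is $cE_7$ or $cE_8$.
\end{Lemma}

\pf If $\mld(x;X,\fb)<1$, take $\varphi$ as in (a). The hypothesis forces $\ord_E\fm\geq2$, so (c) applies. This proves the second assertion.

Suppose that $(X,\fb)$ is not log canonical. Lower $r$ to the log canonical threshold. Then $a(w;\fb)>1$ whenever $w(\fm)=1$. Take $\varphi$ as in (a) for this new $\fb$; again (c) applies. Replace $\fb$ by a divisor $B=\frac1m\dv(g)$ made of general members of $\fc$ with small coefficients. We choose it so that $(X,B)$ is log canonical with non-klt locus $\{x\}$, and so that $B$ and $\fb$ have the same order along the finitely many divisors $E$ and $F_k$ used below. Write
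$$K_Y+D=\varphi^*(K_X+B).$$
The divisor $D$ is effective, since $a(\ord_E;\fb)<1$. In Steps 1--3 we show that $(Y,D)$ is klt at its non-Gorenstein points. In Step 4 we derive a contradiction.

\smallskip
{\it Step 1.} Let $Q$ be a point of type $\frac1r(1,1,r-1)$. The divisors over $Q$ of discrepancy less than $1$ are the toric divisors $F_k$ with weights $\frac1r(k,k,r-k)$, for $0<k<r$. The discrepancy of $F_k$ over $Y$ is $k/r$. Call $Q$ {\it good} if some $F_k$ has discrepancy $1$ over $X$, that is,
$$k/r+2\ord_{F_k}E=1.$$
Since $\ord_{F_k}E\geq\min\{k,r-k\}/r$, this equation forces $k\leq r/3$. So all the weights of $F_k$ are at least $k/r$. Also $\ord_{F_k}\fm=1$, so $F_k$ has log discrepancy greater than $1$ for $(Y,D)$. This means that $\ord_{F_k}D<k/r$. Hence the pull-back of $D$ to the smooth cover of $Q$ has multiplicity less than $1$. Therefore $(Y,D)$ is klt at every good point.

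The divisor in (e) differs from $E$ and has discrepancy less than $1$ over $Y$. So it is one of the $F_k$ over a non-Gorenstein point. This settles the case $r=7$.

\smallskip
{\it Step 2.} In the other case use the coordinates of (d). The only quadratic monomial of weight at least $14$ is $x_1^2$. Completing the square preserves the weights, so the equation becomes $\phi=x_1^2+\phi'(x_2,x_3,x_4)$. As $x$ is cDV, $\phi'$ has a cubic term. This can only be $x_2^3$, and we give it the coefficient $1$. The monomials of weight $14$ in $x_2,x_3,x_4$ are
$$x_2^2x_4^2,\quad x_2x_3^3,\quad x_3^4x_4,\quad x_2x_3x_4^3,\quad x_3^2x_4^4,\quad x_4^7.$$
Those of weight $15$ that do not involve $x_4$ are $x_2^3$ and $x_3^5$. Let $\lambda,\alpha,\beta,\gamma$ be the coefficients in $\phi$ of $x_2^2x_4^2$, $x_2x_3^3$, $x_3^4x_4$, $x_3^5$.

The point of index $5$ is the origin of the chart $(t^7y_1,t^5,t^3y_3,t^2y_4)$. There $Y$ is given by $t+y_1^2+\dots=0$. So $y_1,y_3,y_4$ are coordinates on the cover, and $F_1$ gives them the weights $\frac15(1,4,1)$. Then $\ord_{F_1}t=2/5$, and the point is good. Denote this divisor by $G$. It satisfies
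\begin{equation}\label{G}
\ord_G(x_1,x_2,x_3,x_4)=(3,2,2,1),\qquad \ord_GB<1.
\end{equation}

The point $Q$ of index $3$ is the origin of the chart $(t^7y_1,t^5y_2,t^3,t^2y_4)$. The linear part of the equation there is $\alpha y_2+\beta y_4+\gamma t$. It is not zero, because $Q$ is a quotient point. If $(\alpha,\beta)\neq(0,0)$, then $t$ is a coordinate on the cover and $\ord_{F_1}t=1/3$, so $Q$ is good.

\smallskip
{\it Step 3.} Suppose that $\alpha=\beta=0$ and $\gamma\neq0$. Then $y_1,y_2,y_4$ are coordinates on the cover of $Q$, and the lists above give
$$t\equiv T\pmod{(y_1,y_4)^3},\qquad T=-\frac{y_1^2+\lambda y_2^2y_4^2}{\gamma+y_2^3}.$$
Consider the weights $v=(15,10,6,5)$. The $v$-initial form of $\phi$ defines
$$X_0=\{x_1^2+x_2^3+\gamma x_3^5+\lambda x_2^2x_4^2=0\}.$$
Choose a lift of $g$ to $\CC^4$ whose $v$-initial form $g_0$ is not zero on $X_0$, and let $\Delta$ be the degree of $g_0$. Since $v\leq5\cdot(3,2,2,1)$, it follows from (\ref{G}) that $\Delta\leq5\ord_Gg<5m$.

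In the chart, a monomial of $v$-degree $j$ has order $j$ in $(y_1,y_4)$. So the part of degree $\Delta$ of $g$ in $(y_1,y_4)$ is $g_0\circ\Phi$, where
$$\Phi=(T^7y_1,\,T^5y_2,\,T^3,\,T^2y_4).$$
The map $\Phi$ takes values in $X_0$. It sends $\{y_2=0\}$ dominantly to $X_0\cap\{x_2=0\}$, which is the integral scheme $x_1^2+\gamma x_3^5=0$. Write $g_0=x_2^lg_1$ on $X_0$, with $g_1$ not divisible by $x_2$. Then $g_0\circ\Phi$ is not zero, and it vanishes along $y_2=0$ to order exactly $l$. Here $l\leq\Delta/10<m/2$.

On the cover we have $D=\frac1m\dv(g/t^{2m})$. By scaling $y_1$ and $y_4$, it degenerates to
$$D_0=\tfrac1m\dv\bigl((g_0\circ\Phi)/T^{2m}\bigr)=\tfrac lm\{y_2=0\}+D_0'.$$
The restriction of $D_0'$ to $\{y_2=0\}$ is a cone of degree $\Delta/m-4<1$. By inversion of adjunction, $\{y_2=0\}+D_0'$ is plt at the origin, so $D_0$ is klt there. By semicontinuity of the log canonical threshold, $(Y,D)$ is klt at $Q$.

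\smallskip
{\it Step 4.} Let $Z$ be the non-klt locus of $(Y,D)$, with its reduced structure. It is non-empty, is contained in $E$, and misses the non-Gorenstein points. In particular $Z\neq E$, so $\dim Z\leq1$. Also $E$ is Cartier near $Z$, by [Km1], Lemma 5.1.

For a log resolution $\pi:W\to Y$ and $j=0,1$, put
$$\mathcal F_j=\pi_*\cO_W\bigl(\lceil K_W-\pi^*(K_Y+D+jE)\rceil\bigr).$$
This sheaf equals $\cO_Y(-jE)$ where $(Y,D)$ is klt. It equals $I_Z\cO_Y(-jE)$ where $E$ is Cartier, because $(Y,D)$ is log canonical. Thus we have an exact sequence
$$0\to\mathcal F_j\to\cO_Y(-jE)\to\cO_Z(-jE)\to0.$$
Since $-(K_Y+D+jE)$ is $\varphi$-nef, Kawamata--Viehweg vanishing gives $R^i\varphi_*\mathcal F_j=0$ for $i>0$.

For $j=0$, together with $R^1\varphi_*\cO_Y=0$, this gives $H^1(\cO_Z)=0$. As $-E$ is $\varphi$-ample, we get $\chi(\cO_Z(-E))\geq\chi(\cO_Z)>0$. Hence $H^0(\cO_Z(-E))\neq0$. For $j=1$, the map $\varphi_*\cO_Y(-E)\to H^0(\cO_Z(-E))$ is surjective. But this map is zero, because $\varphi_*\cO_Y(-E)=\fm=\varphi_*\cO_Y(-2E)$ and $Z\subset E$. This is a contradiction. $\Box$

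\medskip
We now remove the auxiliary hypotheses. The ambient pair $(A,\fa)$ is as in \ref{ambient}.

\begin{Proposition}\label{three}
Let $d=3$, and let $\fb$ be any $\RR$-ideal.
\begin{enumerate}
\item[(i)] If $(X,x)$ is non-singular and $\mld(x;X,\fb)<1$, then some weighted blow-up with weights $(1,p,q)$ has log discrepancy less than $1$.
\item[(ii)] Let $(X,x)$ be non-singular or a top singularity, and suppose that $\mu(A,\fa)\geq1$. Then $\mld(x;A,\fa)\geq0$. Moreover, $\mld(x;A,\fa)\geq1$ unless $x$ is $cE_7$ or $cE_8$.
\end{enumerate}
\end{Proposition}

\pf Suppose that a valuation $w$ on $A$ has $a(w;\fa)<1$, respectively $a(w;\fa)<0$. Replace each $\fb_j$ by $\fb_j+\fm^M$ with $M\gg0$, and replace each exponent by a slightly smaller rational number. This lowers no log discrepancy and keeps the inequality for $w$. So we may assume that $\fb=\fc^r$ is as in \ref{facts}(a). Now (i) follows from (a) and (b), and it implies (ii) for non-singular $X$.

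Let $X=\{\phi=0\}$ be a top singularity. Put $\fn=(\phi)+\fm^M$ with $M\gg0$. Then $\mu(A,\fn\fb)\geq1$, and $a(w;\fn\fb)$ satisfies the same inequality as before. Since $\fn$ and $\fc$ are $\fm$-primary, we may take $A=\PP^4$. Let $X'$ be a general hypersurface of large degree whose equation lies in $\fn$. It is smooth away from $x$.

The strict transform of $X'$ on the normalized blow-up of $\fn$ is a general member of a free ample linear system. By [RS], Theorem 1, its class group is the restriction of the class group of that blow-up. So $\mathrm{Cl}(X')$ is generated by the hyperplane class, and $X'$ is factorial.

By Lemma \ref{bertini}, $\mld(x;X')=\mld(x;A,\fn)\geq2$. So $x$ is an isolated cDV point of $X'$, by Theorem \ref{IR}. If it is $cE_7$ or $cE_8$, then so is $(X,x)$, since $E_7$ and $E_8$ are finitely determined. Again by Lemma \ref{bertini}, we have $\mu(X',\fb)\geq1$, and $\mld(x;X',\fb)$ is less than $1$, respectively less than $0$. The assertion now follows from Lemma \ref{terminal}. $\Box$

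\begin{Proposition}\label{key}
Let $d\geq4$, and let $(X,x)$ be non-singular or a top singularity. Suppose that $\mu(A,\fa)=d-c$ with $c\leq2$. Then $(X,\fb)$ and its four-dimensional section have defect $c$. The three-dimensional section is log canonical, and it has defect $c$ unless $x$ is $cE_7$ or $cE_8$.
\end{Proposition}

\pf The defect of $(X,\fb)$ is at least $c$. By (\ref{sec}), it suffices to bound the defects of the sections from above.

The section $X^{(3)}$ is non-singular or a top singularity, of the same type as $X$. Put $s=2-c\geq0$. By (\ref{secmu}) we have $\mu(A^{(3)},\fa\fm^s)\geq1$, so Proposition \ref{three} applies to $\fb\fm^s$. Outside the two exceptional types it gives
$$\mld(x;A^{(3)},\fa)\geq\mld(x;A^{(3)},\fa\fm^s)+s\geq3-c.$$

In all cases it gives $\mld(x;A^{(4)},\fa\fm^{1+s})=\mld(x;A^{(3)},\fa\fm^s)\geq0$. Let $w$ be a valuation on $A^{(4)}$. If $w(\fm)\geq2$, then $a(w;\fa)\geq2+2s\geq4-c$. If $w(\fm)=1$, then $a(w;\fa)\geq4-c$ by (\ref{secmu}). $\Box$

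\begin{exmp}\label{E78}
Let $d\geq4$, and let $h$ be $x_2x_3^3$ or $x_3^5$. In $\Af^{d+1}$ consider
$$X=\{\phi=0\},\qquad \phi=x_1^2+x_2^3+h+x_4^7+\dots+x_{d+1}^7,$$
$$\fb=(x_1^{30},x_2^{42},x_3^{70},x_4^{105},\dots,x_{d+1}^{105})^{1/84}.$$
The origin is $cE_7$ or $cE_8$, respectively. The pair is non-degenerate, because the exponent vectors of $\phi$ are linearly independent. For a weight vector $u$ we have
$$u(\fb)=\tfrac52\min\{u_1/7,\ u_2/5,\ u_3/3,\ u_4/2,\dots,u_{d+1}/2\}.$$

Let $u$ be an integral weight vector with smallest entry $1$. As $X$ is a top singularity, $\sum u_i-u(\phi)\geq d-1$. So $a(u)\geq d-2$ if $u(\fb)\leq1$. If $u(\fb)>1$, then $u_1,u_2\geq3$ and $u_3\geq2$, so $u_i=1$ for some $i\geq4$. In this case
$$u(\fb)\leq\tfrac54,\qquad \textstyle\sum u_i\geq u_1+d+3,\qquad u(\phi)\leq\min\{2u_1,7\}\leq u_1+3,$$
and hence $a(u)>d-2$. The vector $(3,2,2,1,\dots,1)$ gives $a(u)=d-2$.

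By (\ref{toric}) and Proposition \ref{key}, $\mj(0;X,\fb)=d-2$. On the other hand, $u=(7,5,3,2,\dots,2)$ gives $a(u)-2(d-3)=\frac12$. By (\ref{sec}), the three-dimensional section has minimal log discrepancy at most $\frac12$. Its defect is therefore greater than $2$.
\end{exmp}

\noindent{\it Proof of Theorem \ref{main}:}
Each of (i)--(iii) implies the inequality, by (\ref{sec}) and Proposition \ref{three}(i).

Conversely, suppose that $\mj(x;X,B)\geq d-2$. The defect of $X$ itself is an integer, and a boundary through $x$ strictly increases the defect. So outside the excluded case, $X$ has defect at most $1$. By Theorem \ref{IR}, it is non-singular or a top singularity. Since $\mu(A,\fa)\geq d-2$, Proposition \ref{key} gives (i), (ii) or (iii), together with the statements on the defects of the sections.

In case (i), put $s=\mld(x;X^{(3)},B^{(3)})-1\geq0$. For $\varepsilon>0$, apply Proposition \ref{three}(i) to $\cO(-B^{(3)})\fm^{s+\varepsilon}$. We obtain a weighted blow-up with
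$$s\leq p+q-\ord_EB^{(3)}<s+\varepsilon.$$
The log discrepancies of a fixed log canonical pair form a discrete set, so the value $s$ is attained. This proves the formula. The last assertion is Example \ref{E78}. $\Box$

\section{General sections of arbitrary pairs}

Let $A$ be non-singular of dimension $N$. With the notation of \ref{contact}, put
$$C(\theta)=\bigcap_j\Cont^{\geq\theta m_j}(\fa_j),$$
where now the $m_j$ are integers.

\begin{Lemma}\label{split}
For every rational number $0<\theta<1$,
$$\codim C(\theta)+\codim C(1-\theta)\leq\codim C(1)+N.$$
\end{Lemma}

\pf Only finitely many terms of the generators matter, so we may assume that $A=\Af^N$ and that the ideals are generated by polynomials. Write $\theta=q/(p+q)$ with positive integers $p,q$, and fix $M\geq\max m_j$. Let $V$ be the vector space of expressions
$$\gamma=a_0+\sum_{i=1}^M(a_is^i+b_it^i),\qquad a_i,b_i\in\CC^N.$$
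We regard $\gamma$ as a map to $A$ from the curve $st=\epsilon^{p+q}$. For $\epsilon\neq0$, taking the $(M-1)$-jet of $\gamma$ at the point $(s,t)=(\epsilon^p,\epsilon^q)$ is a surjective linear map from $V$.

Let $Z^*\subset V\times\CC^*$ be the inverse image of a component of $C(1)$ of least codimension. It is irreducible, and it contains $\{0\}\times\CC^*$. So its closure in $V\times\CC$ has a non-empty fiber $Z_0$ over $\epsilon=0$, and
$$\codim(Z_0,V)=\codim C(1).$$
A point of $Z_0$ is a pair of arcs $\gamma_1=a_0+\sum a_is^i$ and $\gamma_2=a_0+\sum b_it^i$. We claim that $\gamma_1\in C(\theta)$ and $\gamma_2\in C(1-\theta)$.

Choose a discrete valuation ring $R$ and an $R$-point $\gamma$ of the closure that specializes to the given point and is generically in $Z^*$. Normalize the valuation $\nu$ of $R$ by $\nu(\epsilon)=1$. Let $g\in\fa_j$, and suppose that $g(\gamma_1)$ has finite order $n$. The function $g(\gamma)$ belongs to $R[s,t]/(st-\epsilon^{p+q})$. Write it as a Laurent polynomial $\sum c_is^i$, and put
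$$\sigma(z)=\min_i\,(\nu(c_i)+iz).$$
This function is concave. It satisfies $\sigma(0)\geq0$ and $\sigma(p+q)\geq0$, because $g(\gamma)$ is a polynomial in $s$ and $t$ over $R$.

Since $\nu(c_n)=0$, we have $\sigma(0)=0$, and the slope of $\sigma$ is at most $n$ for $z>0$. The Laurent polynomial has a root of multiplicity at least $m_j$ at $s=\epsilon^p$. By the theory of Newton polygons, the slope drops by at least $m_j$ at $z=p$. Therefore
$$0\leq\sigma(p+q)\leq np+(n-m_j)q,$$
that is, $n\geq\theta m_j$. Exchanging $s$ and $t$ gives the claim for $\gamma_2$.

In particular $a_0=0$. The pairs with $a_0=0$, $\gamma_1\in C(\theta)$ and $\gamma_2\in C(1-\theta)$ form a subset of $V$ of codimension $\codim C(\theta)+\codim C(1-\theta)-N$. This subset contains $Z_0$. $\Box$

\begin{Proposition}\label{log}
Suppose that $\mld(x;A,\fa)=N-\delta\geq0$. For $0\leq\tau<1$, let $\psi(\tau)$ be the least number such that $(A,\fa^\tau\fm^{N-\psi(\tau)})$ is log canonical at $x$. Then
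$$\psi(\tau)\leq\delta\log\frac1{1-\tau}.$$
\end{Proposition}

\pf The function $\psi$ is the maximum of the affine functions
$$N-\frac{\kappa(w)-\tau w(\fa)}{w(\fm)},$$
where $w$ runs over the finitely many divisors over $x$ on a log resolution of $\fa\fm$. Also $\psi(0)=0$. So it suffices to show that $(1-\tau)w(\fa)/w(\fm)\leq\delta$ for every $w$ that attains the maximum at $\tau$.

Fix such a $w$, and put $\ell=N-\psi(\tau)\geq0$. Every valuation $w'$ satisfies
$$\kappa(w')\geq\tau w'(\fa)+\ell w'(\fm),$$
with equality for $w$. Apply Lemma \ref{split} to $\fm$ and the factors $\fa_j$ of $\fa$, with $m_j=w(\fa_j)$ and a rational $0<\theta<1/w(\fm)$. By \ref{contact}, there are valuations $w_1$ and $w_2$ with
\begin{gather*}
w_1(\fa)\geq\theta w(\fa),\qquad w_2(\fa)\geq(1-\theta)w(\fa),\qquad w_2(\fm)\geq(1-\theta)w(\fm),\\
\kappa(w_1)+\kappa(w_2)\leq\kappa(w)+N.
\end{gather*}
The integer $w_2(\fm)$ exceeds $w(\fm)-1$, so it is at least $w(\fm)$. Hence
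$$\kappa(w_2)\geq\tau(1-\theta)w(\fa)+\ell w(\fm)=\kappa(w)-\tau\theta w(\fa).$$
It follows that $\kappa(w_1)\leq N+\tau\theta w(\fa)$, and so
$$N-\delta\leq a(w_1;\fa)\leq N-(1-\tau)\theta w(\fa).$$
Now let $\theta$ tend to $1/w(\fm)$. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{approx}:}
The ambient pair of \ref{ambient} has $\delta=c+e\leq2c$. By (\ref{sec}), the pair $(A^{(n)},\fa^\tau\fm^{n+e-\psi(\tau)})$ is log canonical at $x$ whenever $\psi(\tau)\leq n+e$. Taking $\tau=1-\exp(-(n+e)/\delta)$ in Proposition \ref{log} gives (i).

For (ii), take $\tau=m/(m+1)$, so that $\psi(\tau)\leq n/2$. By \ref{contact}, we must show that
$$\kappa(w)-e(j+1)\geq n-c$$
for every valuation $w$ on $A^{(n)}$ with $w(I_X)\geq j+1$. If $w(\fm)=1$, this follows from (\ref{secmu}). If $w(\fm)\geq2$, then
$$\kappa(w)\geq\tau e(j+1)+2\bigl(n+e-\psi(\tau)\bigr)\geq e(j+1)+n+e,$$
because $(1-\tau)(j+1)\leq1$. $\Box$

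\section{The conjecture for non-degenerate pairs}

Put $\rho(\lambda)=1-\cos2\pi\lambda$. This is a probability density on $[0,1]$ with mean $\frac12$.

\begin{Lemma}\label{fourier}
For a real number $\omega$ we have
\begin{align*}
\int_0^1\lceil\lambda\omega\rceil\,\rho(\lambda)\,d\lambda&\leq\frac{\omega+1}2\qquad\text{if }\omega\geq1,\\
\int_0^1\max\{2,\lceil\lambda\omega\rceil\}\,\rho(\lambda)\,d\lambda&\geq\frac{\omega+1}2\qquad\text{if }\omega\geq2.
\end{align*}
\end{Lemma}

\pf The expansion $\lceil y\rceil=y+\frac12+\sum_{k\geq1}\frac{\sin2\pi ky}{\pi k}$ converges in $L^2$ on bounded intervals. For $y>1$,
$$\int_0^1\sin(2\pi y\lambda)\,\rho(\lambda)\,d\lambda=-\frac{1-\cos2\pi y}{2\pi y(y^2-1)},$$
and the integral is $0$ for $y=1$. So the first integral in the statement equals $\frac{\omega+1}2-S(\omega)$, where
$$S(\omega)=\sum_{k\omega>1}\frac{1-\cos2\pi k\omega}{2\pi^2k^2\omega(k^2\omega^2-1)}\geq0.$$

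For $\omega\geq2$ we have $S(\omega)\leq\frac{4\zeta(4)}{3\pi^2\omega^3}<\omega^{-3}$. The second integral exceeds the first by
$$\int_0^{1/\omega}2\sin^2\pi\lambda\,d\lambda\geq\int_0^{1/\omega}8\lambda^2\,d\lambda>\omega^{-3}.\qquad\Box$$

\begin{Proposition}\label{ndprop}
Let $(X,\fb)$ be non-degenerate, of finite defect $c$. Then every valuation $w$ on $A$ satisfies
$$a(w;\fa)\geq(d-2c)\,w(\fm).$$
Consequently Conjecture \ref{conj} holds for $(X,\fb)$.
\end{Proposition}

\pf By (\ref{toric}) and homogeneity, it suffices to prove $a(\omega)\geq d-2c$ for every real vector $\omega$ with smallest entry $1$. For $0<\lambda\leq1$, let $u$ be the integral vector with entries $\lceil\lambda\omega_i\rceil$. Then
$$u(\fb)\geq\lambda\omega(\fb),\qquad u(f_j)\geq\max\{2,\lceil\lambda\omega(f_j)\rceil\}.$$
Since $a(u)\geq d-c$, we obtain
$$\sum_{i=1}^N\lceil\lambda\omega_i\rceil-\sum_{j=1}^e\max\{2,\lceil\lambda\omega(f_j)\rceil\}-\lambda\omega(\fb)\geq d-c.$$
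Integrate against $\rho$, noting that $\omega_i\geq1$ and $\omega(f_j)\geq2$. Lemma \ref{fourier} gives
$$\tfrac12\bigl(a(\omega)+N-e\bigr)\geq d-c,$$
which is the desired inequality.

It follows that $a(w;\fa\fm^{d-n})\geq(n-2c)w(\fm)$. By (\ref{sec}), the section is log canonical for $n\geq2c$. Let $n\geq3c$. If $w(\fm)\geq2$, then $a(w;\fa\fm^{d-n})\geq2(n-2c)\geq n-c$. If $w(\fm)=1$, then $a(w;\fa\fm^{d-n})\geq(d-c)-(d-n)=n-c$. So the section has defect $c$. $\Box$

\medskip
For $y>0$ put $\langle y\rangle=y+1-\lceil y\rceil\in(0,1]$, and put $\langle0\rangle=0$.

\begin{Lemma}\label{weights}
For every $\eta>0$ there are $\omega_1,\dots,\omega_r\in\frac12+\ZZ_{>0}$, with repetitions allowed, such that $\sum_i\langle\lambda\omega_i\rangle\leq(\frac12+\eta)r$ for all $\lambda\in[0,1]$.
\end{Lemma}

\pf Suppose not. The functions $\lambda\mapsto\langle\lambda\omega\rangle$ are bounded and upper semicontinuous on $[0,1]$. Every finite convex combination of them has maximum at least $\frac12+\eta$. By the minimax theorem and the compactness of the space of probability measures, there is a probability measure $\nu$ on $[0,1]$ with
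$$\int\langle\lambda\omega\rangle\,d\nu\geq\tfrac12+\eta\qquad\text{for all }\omega\in\tfrac12+\ZZ_{>0}.$$

Let $L=M!$ with $M\geq3$. Average $\langle\lambda\omega\rangle$ over $\omega=(Lj\pm1)/2$ for $1\leq j\leq R$, and let $R\to\infty$. For $\lambda=0$ the limit is $0$. For irrational $\lambda$ it is $\frac12$, by equidistribution.

Now let $\lambda/2>0$ be rational, with denominator $q\geq2$. The classes of $(Lj\pm1)\lambda/2$ modulo $1$ are periodic in $j$, and their distribution is symmetric under change of sign. So the limit is $\frac12$ unless one of these classes is zero. That can happen only if $q$ is prime to $L$.

Hence the set of rational $\lambda>0$ with $q$ prime to $M!$ has measure at least $\eta$. These sets decrease to the empty set as $M\to\infty$, which is a contradiction. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{newton}:}
The first assertion is Proposition \ref{ndprop}. For the second, take $\omega_1,\dots,\omega_r$ as in Lemma \ref{weights}. By repeating the list we can make $r$ arbitrarily large. Let $X=\Af^d$ with $d\geq2r$, and let $\fb$ be the monomial $\QQ$-ideal with
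$$u(\fb)=\lambda(u)\sum_{i=1}^r\omega_i,\qquad \lambda(u)=\min\Bigl\{\frac{u_1}{\omega_1},\dots,\frac{u_r}{\omega_r},u_{r+1},\dots,u_d\Bigr\}.$$

Let $u$ be integral and put $\lambda=\lambda(u)$. If $\lambda\leq1$, then
$$a(u)\geq\sum_{i=1}^r\bigl(\lceil\lambda\omega_i\rceil-\lambda\omega_i\bigr)+d-r=d-\sum_{i=1}^r\langle\lambda\omega_i\rangle.$$
If $\lambda>1$, then $a(u)\geq2(d-r)\geq d$. By (\ref{toric}), the defect satisfies $c\leq(\frac12+\eta)r$. The vector $(\lceil\omega_1\rceil,\dots,\lceil\omega_r\rceil,1,\dots,1)$ shows that $c\geq r/2$.

The vector $u=(2\omega_1,\dots,2\omega_r,2,\dots,2)$ gives $a(u)-2(d-n)=2(n-r)$. By (\ref{sec}), the $n$-dimensional section is log canonical only if $n\geq r$. It has defect $c$ only if $2(n-r)\geq n-c$, that is, $n\geq2r-c$. Since $r\geq2c/(1+2\eta)$, the assertion follows by taking $\eta$ small. $\Box$

\vskip.5truecm
\noindent
{\bf References.}
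\begin{itemize}

\item[{[Ca]}] {\em A proof of the Cayley lattice polytope conjecture}, preprint (2026), arXiv:2612.28834.

\item[{[Co]}] A. Corti, {\em Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. 4, 223--254 (1995).

\item[{[DD]}] T. de Fernex and R. Docampo, {\em Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16, 165--199 (2014).

\item[{[DW]}] T. de Fernex and S.-H. Wang, {\em Families of jets of arc type and higher (co)dimensional Du Val singularities}, arXiv:2306.08291.

\item[{[EI]}] L. Ein and S. Ishii, {\em Singularities with respect to Mather--Jacobian discrepancies}, arXiv:1310.6882.

\item[{[ELM]}] L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a}, {\em Contact loci in arc spaces}, Compos. Math. 140, 1229--1244 (2004).

\item[{[EMY]}] L. Ein, M. Musta\c{t}\u{a} and T. Yasuda, {\em Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. 153, 519--535 (2003).

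\item[{[HNP]}] C. Haase, B. Nill and S. Payne, {\em Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials}, J. Reine Angew. Math. 637, 207--216 (2009).

\item[{[Is1]}] S. Ishii, {\em Mather discrepancy and the arc spaces}, Ann. Inst. Fourier 63, 89--111 (2013).

\item[{[Is2]}] S. Ishii, {\em Finite determination conjecture for Mather--Jacobian minimal log discrepancies and its applications}, arXiv:1703.08500.

\item[{[IR1]}] S. Ishii and A. J. Reguera, {\em Singularities with the highest Mather minimal log discrepancy}, arXiv:1304.7012.

\item[{[IR2]}] S. Ishii and A. J. Reguera, {\em Singularities in arbitrary characteristic via jet schemes}, arXiv:1510.05210.

\item[{[Ka1]}] M. Kawakita, {\em Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. 145, 105--119 (2001).

\item[{[Ka2]}] M. Kawakita, {\em General elephants of three-fold divisorial contractions}, J. Amer. Math. Soc. 16, 331--362 (2003). The statements used here are in Section 2 of arXiv:math/0110050.

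\item[{[Kh]}] A. G. Khovanskii, {\em Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11, 289--296 (1977).

\item[{[Km1]}] Y. Kawamata, {\em Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127, 93--163 (1988).

\item[{[Km2]}] Y. Kawamata, {\em Divisorial contractions to 3-dimensional terminal quotient singularities}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 241--246 (1996).

\item[{[La]}] A. Landi, {\em Minimal log discrepancies are lower semicontinuous and bounded}, preprint (2026), arXiv:2611.30971.

\item[{[Ma]}] D. Markushevich, {\em Minimal discrepancy for a terminal cDV singularity is 1}, J. Math. Sci. Univ. Tokyo 3, 445--456 (1996).

\item[{[RS]}] G. V. Ravindra and V. Srinivas, {\em The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15, 563--590 (2006).

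\item[{[Va]}] J. D. Vaaler, {\em Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12, 183--216 (1985).

\item[{[Ya]}] Y. Yamamoto, {\em Divisorial contractions to cDV points with discrepancy greater than 1}, Kyoto J. Math. 58, 529--567 (2018).

\end{itemize}

\end{document}
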